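\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{para}[theorem]{}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{nota}{}
\renewcommand{\thenota}{0.\arabic{nota}}

\newcommand{\Qp}{{\mathbb{Q}_p}}
\newcommand{\Zp}{{\mathbb{Z}_p}}
\newcommand{\Cp}{{\mathbb{C}_p}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\BT}{\mathrm{BT}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\St}{\mathrm{St}}
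\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\uHom}{\underline{\operatorname{Hom}}}
\newcommand{\uExt}{\underline{\operatorname{Ext}}}
\newcommand{\cind}{\operatorname{c-ind}}
\newcommand{\Lot}{\otimes^{\mathbb{L}}}
\newcommand{\vep}{\varepsilon}

\begin{document}

\title[Ext groups and analytic Schneider-Stuhler complexes]{Ext Groups of Locally Analytic Representations and the Exactness of the Analytic Schneider-Stuhler Complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G=\bG(F)$ be a $p$-adic reductive group. Agrawal and Strauch gave a complex which computes the groups $\uExt^n_G(V,W)$ for admissible locally analytic representations $V$ and $W$, and showed that these groups vanish for $n>\dim(\bG)+\rk_F(\bG)$. They assumed that the analytic Schneider-Stuhler complex of $V$ is a resolution. We remove this assumption, allow $V$ to be any representation of compact type, and show that the bound is attained for every $\bG$. We then prove that, for admissible $V$, the assumption holds at all large levels if and only if $V$ is compact in the derived category of solid $D(G)$-modules. Finally, we use the Drinfeld tower to answer two questions of Agrawal and Strauch in the negative. An irreducible admissible representation which is generated by its analytic vectors need not be resolved by its Schneider-Stuhler complex, and generation by analytic vectors does not pass to closed subrepresentations.
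\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

This paper is about extension groups of locally analytic representations of $G=\bG(F)$, where $\bG$ is a connected reductive group over a finite extension $F$ of $\Qp$. We write $d=\dim(\bG)$ and $\rk=\rk_F(\bG)$.

\vskip8pt

{\it The theorem of Agrawal and Strauch.} Schneider and Stuhler \cite{SS} attach a compact open subgroup $U_\sigma=U_\sigma^{(e)}$ to each level $e$ and each facet $\sigma$ of the Bruhat-Tits building. They resolve smooth representations by the chain complex of the system of $U_\sigma$-invariants. For a locally analytic representation $V$, Agrawal and Strauch \cite{AS} fix a radius $r$ and replace the invariants by the analytic vectors
\[A_\sigma(V)=\uHom_{U_\sigma}(D_r(U_\sigma),V)\,.\]
The result is the {\it analytic Schneider-Stuhler complex} $\cS_\bullet(V)=\cS^{(e)}_\bullet(V)$, which is augmented towards $V$. Their main theorem \cite[\S 5.2]{AS} concerns admissible $V$ and $W$ and assumes that
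\begin{equation}\tag{$\ast$}\label{hyp}
\cS_\bullet(V)\longrightarrow V \quad\text{is a resolution.}
\end{equation}
It gives a complex which computes $\uExt^n_G(V,W)$, and shows that this group vanishes for $n>d+\rk$. The hypothesis is a real restriction. For example, it fails at all levels for an admissible smooth representation which is not finitely generated.

\vskip8pt

{\it Ext groups without a hypothesis.} Let $\cR_q$ be a (finite) set of representatives for the $G$-orbits of $q$-cells of the extended building, and put $L_j=\bigoplus_{i\le j}\bigwedge^i\frg$. For admissible $W$ let $\delta(W)$ be the largest $i$ with $\Ext^i_{D(H)}(W^\vee,D(H))\neq0$, where $H$ is any compact open subgroup. One always has $\delta(W)\le d$.

\vskip8pt

{\bf Theorem A {\rm (Theorem \ref{thmA})}.} {\it Let $V$ be a locally analytic representation of $G$ on a space of compact type.
\begin{enumerate}
\item For every solid $D(G)$-module $W$, the groups $\uExt^n_G(V,W)$ are the cohomology groups of a complex with terms
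\[\cE^n(V,W)=\bigoplus_{\substack{q+j+i=n\\ i\in\{0,1\}}}\ \bigoplus_{c\in\cR_q}\ \prod_{m\ge1}\uHom_E(L_j\otimes V_{c,m},W)\,,\]
where $(V_{c,m})_m$ is an exhaustion of $V$ by Smith spaces stable under the stabilizer of $c$. They vanish for $n>d+\rk+1$.
\item If $W$ is admissible, then $\uExt^n_G(V,W)=0$ for $n>\delta(W)+\rk$, and in particular for $n>d+\rk$.
\item For the smooth Steinberg representation $\St$ one has $\uExt^{d+\rk}_G(E,\St)\neq0$.
\end{enumerate}}

\vskip8pt

Thus $d+\rk$ is exactly the top degree in which two admissible representations can have a non-zero Ext group. Part (1) uses all radii at once, at the price of one extra degree. Part (2) recovers that degree, by showing that the relevant $R^1\varprojlim$ vanishes when $W$ is admissible.

\vskip8pt

{\it When is the complex a resolution?} We next determine the range of validity of \eqref{hyp}. As in the introduction of \cite{AS}, we take the radius $r$ to be {\it small}, in the sense of \ref{Dr}.

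\vskip8pt

{\bf Theorem B {\rm (Theorem \ref{thmB})}.} {\it For admissible $V$ the following are equivalent: \eqref{hyp} holds for some level $e\ge e_0$; it holds for all large levels; $V$ is a compact object of the derived category of solid $D(G)$-modules.}

\vskip8pt

Here $e_0$ depends only on $\bG$, see \ref{SSsetup}. We also give a criterion at each individual level. It follows that \eqref{hyp} holds at large levels for the principal series of every split group over $\Qp$. For $\GL_2(F)$ and rigid analytic vectors such a result is due to Lahiri \cite{Lah}.

\vskip8pt

{\it Generation by analytic vectors does not suffice.} A smooth representation is resolved as soon as $\cS_0(V)\to V$ is surjective. Question (1) in the introduction of \cite{AS} asks whether this remains true for locally analytic representations. It is also asked there whether generation by analytic vectors passes to subobjects, or at least to closed subrepresentations of admissible representations. For smooth representations this is the theorem of Bernstein, Borel and Matsumoto. Both answers are negative.

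\vskip8pt

{\bf Theorem C {\rm (Theorem \ref{thmC})}.} {\it Let $p$ be odd, $G=\GL_2(\Qp)$, $e\ge1$ and $p^{-\frac1{p-1}-\frac1{p+1}}<r<p^{-\frac1{p-1}}$. Over a large enough coefficient field there is an exact sequence $0\to\pi\to V\to V'\to0$ of admissible representations, with $\pi$ smooth supercuspidal and $V'$ topologically irreducible, such that:
\begin{enumerate}
\item $\cS_0(V)\to V$ is an epimorphism, but $A_\sigma(\pi)=0$ for all $\sigma$;
\item $\cS_0(V')\to V'$ is an epimorphism, but $h_0(\cS_\bullet(V'))\to V'$ is not injective.
\end{enumerate}}

\vskip8pt

The representation $V$ comes from the $p$-adic Langlands correspondence, and Dospinescu and Le Bras \cite{DLB} have realized its dual in the differential forms on a Drinfeld covering. We show that the covering of level $p^k$ splits over discs of radius slightly larger than $p^{-k}$ above a vertex of the tree. The maximum principle then shows that $V$ is generated at a level where $\pi$ has no invariants.

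The representation $V'$ does satisfy \eqref{hyp} at large levels. We do not know whether every admissible representation which is generated by its analytic vectors of some level satisfies \eqref{hyp} at a larger one. By Theorem B this asks whether it is compact.

\vskip8pt

{\it Earlier work.} We use the framework of Rodrigues Jacinto and Rodr\'iguez Camargo \cite{RR1,RR2}, whose comparison theorems describe $\uExt^n_G(E,W)$. Reducing to compact subgroups by means of the building goes back to \cite{CW}. The use of Wall complexes follows \cite{Laz,Ko,AS}, and the trick of tensoring a resolution of $E$ with a Smith space is from \cite{AS}. Li, Su and Wu \cite{LSW} prove that $\Ext^n_G(V,W)$ is finite-dimensional, and zero for almost all $n$, when $W$ is admissible and $V$ is of compact presentation. They also relate this condition to compactness. Theorem A needs no such condition, and makes no claim of finite-dimensionality. The way we cut the building into intervals in \S\ref{secfilt} is adapted from the smooth theory \cite{MS,BKV}. That representations such as the $V$ of Theorem C are generated by their vectors of {\it some} radius of analyticity is known from \cite{CD}; what matters here is the explicit radius.

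\subsection*{Notation}

\begin{nota}
The coefficient field $E$ is a finite extension of $F$, and $\frg=\operatorname{Lie}(G)\otimes_FE$. We put $\kappa=1$ for odd $p$ and $\kappa=2$ for $p=2$. Locally analytic means locally $F$-analytic.
\end{nota}

\begin{nota}\label{solid}
We work with solid $E$-vector spaces. The solid tensor product is $\otimes$, and $X^\vee=\uHom_E(X,E)$. The following facts can be found in \cite[\S3]{RR1} and \cite[App.~A]{Bo}. A Smith space $A$ (the dual of a Banach space) is compact, and $\uHom_E(A,-)$ is exact. Smith spaces and Fr\'echet spaces are flat. On Fr\'echet spaces $\otimes$ is the completed tensor product, and an algebraically exact complex of Fr\'echet spaces is exact. For a tower of Banach spaces $N_m$ whose transition maps have dense image, $R^1\varprojlim N_m=0$ and $(\varprojlim N_m)^\vee=\varinjlim N_m^\vee$. Since $E$ is discretely valued, closed subspaces of Banach spaces have closed complements.
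\end{nota}

\begin{nota}\label{modules}
For an open subgroup $K\subset G$, a {\it $K$-module} is a solid module over the locally analytic distribution algebra $D(K)$. We form $R\uHom_K$ and $\uExt_K$ in this category, and $\cind_K^G=D(G)\otimes_{D(K)}-$. On locally analytic representations these are the Ext groups of the category of solid locally analytic representations. If $F=\Qp$ they are also those of the category of all solid representations \cite[Theorem A and the remark after it]{RR2}.\footnote{For $F\neq\Qp$ the Ext groups of the latter category are those of $\operatorname{Res}_{F/\Qp}\bG$. By Theorem A their top degree is $[F:\Qp]d+\rk$.} If $H\subset K$ is open of finite index, then every $K$-module $X$ is a direct summand of $\cind_H^KX$. Hence $R\uHom_K(X,Y)$ is a direct summand of $R\uHom_H(X,Y)$.
\end{nota}

\begin{nota}\label{Dr}
An $F$-uniform group is a uniform pro-$p$ group $H=\exp(\Lambda)$ whose Lie lattice $\Lambda$ is an $\cO_F$-module. Radii are elements $r\in(\frac1p,1)\cap p^{\mathbb Q}$, and $r$ is {\it small} if $r^\kappa<p^{-1/(p-1)}$. The Banach algebra $D_r(H)$ is normalized as in \cite{AS}, so that $b_i=h_i-1$ has norm $r^\kappa$ for an ordered basis $(h_i)$. If $H$ is open and normal in a compact group $K$, we put $D_r(H,K)=D(K)\otimes_{D(H)}D_r(H)$. These algebras are noetherian and have limit $D(K)$. As abstract rings they are flat over $D(K)$, and the transition maps are flat \cite[\S\S3--5]{ST03}.

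If $W$ is admissible and $M=W^\vee$, then $M_r=D_r(H)\otimes_{D(H)}M$ is finitely generated, and $W=\varinjlim_rM_r^\vee$. One has $M_r^\vee=\uHom_H(D_r(H),W)$ \cite[\S3.3]{AS}. This Smith space is an exact functor of $W$, and it contains every Smith $H$-submodule of $W$ which is a $D_r(H)$-module.
\end{nota}

\section{Distribution algebras}

\subsection{Resolutions of Smith modules}

\begin{para}\label{wall}{\it Wall complexes.} Let $C_\bullet$ be a complex in non-negative degrees in an abelian category, and let $P_{q,\bullet}\to C_q$ be projective resolutions. Then the objects $\bigoplus_{q+j=n}P_{q,j}$ carry a differential for which they form a complex quasi-isomorphic to $C_\bullet$. See \cite[V.3.1]{Laz} or \cite[\S5.1]{AS}; the construction uses only the lifting property of projectives.
\end{para}

\begin{para}\label{hopf}{\it Hopf algebras.} If $R$ is a solid Hopf algebra and $X$ an $R$-module, then $R\otimes X$ with the diagonal action is isomorphic to $R\otimes X$ with the action on the first factor only \cite[\S2.1]{AS}. This applies to $R=D(K)$, and also to $R=D_r(H)$. Indeed, for $F=\Qp$ the comultiplication sends $b_i$ to $b_i\otimes1+1\otimes b_i+b_i\otimes b_i$ and the antipode sends it to $-b_ih_i^{-1}$, so both maps have norm at most $1$. For general $F$ one passes to the quotient norm.
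\end{para}

\begin{lemma}\label{Q}
Let $K$ be compact. The trivial $K$-module $E$ has a resolution with terms $D(K)\otimes L_j$. It also has a resolution $Q_\bullet$ of length $d$ by finitely generated projective $D(K)$-modules. For a Smith $K$-module $A$, the complex $Q_\bullet\otimes A$ is a resolution of $A$ by compact projective $K$-modules, and $R\uHom_K(A,X)=\uHom_K(Q_\bullet\otimes A,X)$. In particular $R\uHom_K(A,-)$ commutes with filtered colimits and direct sums.
\end{lemma}

\begin{proof}
Let $D^\infty(K)$ be the dual of the space of locally constant functions. By \cite[Prop.~3.1]{ST05} it is resolved by the Chevalley-Eilenberg complex $D(K)\otimes\bigwedge^\bullet\frg$. The normalized Haar measure is a central idempotent $\epsilon\in D^\infty(K)$ with $D^\infty(K)\epsilon=E$. Hence $E$ has a resolution all of whose terms are $D^\infty(K)$, with differentials $1-\epsilon$ and $\epsilon$ in turn. Applying \ref{wall} gives the first resolution. As $E$ is a summand of $D^\infty(K)$, it has projective dimension at most $d$, and truncation gives $Q_\bullet$. These are complexes of Fr\'echet spaces, so they are exact in the solid sense. The rest follows from \ref{solid} and \ref{hopf}.
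\end{proof}

\begin{lemma}\label{exhaust}
Let $V$ be a locally analytic representation of compact type of a compact group $K$, and let $H\subset K$ be open, normal and $F$-uniform. There are increasing radii $r_m$ and Banach $D_{r_m}(H,K)$-modules $N_m$, forming a tower whose transition maps have dense image, such that $V=\varinjlim V_m$ with $V_m=N_m^\vee$.
\end{lemma}

\begin{proof}
The Fr\'echet space $N=V^\vee$ is a separately continuous $D(K)$-module \cite[\S3]{ST02}, hence a jointly continuous one. Given a continuous seminorm $\nu$ on $N$, there are therefore $r$ and a continuous seminorm $\nu'$ with $\nu(\mu n)\le\|\mu\|_r\nu'(n)$. The seminorm $\tilde\nu(n)=\sup_{\|\mu\|_r\le1}\nu(\mu n)$ lies between $\nu$ and $\nu'$, and the completion of $N$ for $\tilde\nu$ is a Banach $D_r(H,K)$-module. Take a cofinal sequence of such seminorms.
\end{proof}

\subsection{Banach modules}

In this subsection $H$ is $F$-uniform, $D=D(H)$ and $D_r=D_r(H)$.

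\begin{para}\label{T}
Call a Banach $D_r$-module {\it Banach projective} if it is a summand of $D_r\otimes B$ for a Banach space $B$. Such a module has the lifting property for surjections of Banach $D_r$-modules, because these split over $E$. So a quasi-isomorphism between complexes of Banach projectives in non-negative homological degrees is a homotopy equivalence.

For a Banach $H$-module $N$ put
\[T_r(N)=D_r\otimes_D(Q_\bullet\otimes N)\,.\]
By \ref{hopf} this is a complex of Banach projectives in degrees $[0,d]$, and it represents $D_r\Lot_DN$. For a Smith $D_r$-module $A$, Lemma \ref{Q} gives
\begin{equation}\label{swap}
\begin{aligned}
R\uHom_H(A,N^\vee)&=\uHom_H(Q_\bullet\otimes A,N^\vee)\\
&=\uHom_H(Q_\bullet\otimes N,A^\vee)=\uHom_{D_r}(T_r(N),A^\vee)\,.
\end{aligned}
\end{equation}
Consequently, {\it if a map $N\to N'$ induces a quasi-isomorphism $T_r(N)\to T_r(N')$, then $R\uHom_H(A,N'^\vee)\to R\uHom_H(A,N^\vee)$ is an isomorphism.}
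\end{para}

\begin{para}\label{Tres}
By flatness, $D_r\otimes_DQ_\bullet$ is a resolution of $E$. If $N$ is a Banach $D_r$-module, then $T_r(N)=(D_r\otimes_DQ_\bullet)\otimes N$ by \ref{hopf}, so $T_r(N)$ is a resolution of $N$. If $N$ is finitely generated, $T_r(N)$ is therefore homotopy equivalent to any resolution of $N$ by finitely generated projective modules. This recovers the fact that $D_r$ has global dimension at most $d$, cf.\ \cite[\S8]{ST03} and \cite{Sch}.

Let $W$ be admissible and $M=W^\vee$. By \cite[Lemma 8.4]{ST03}, $\Ext^i_D(M,D)$ is coadmissible, with base changes $\Ext^i_{D_r}(M_r,D_r)$. Thus $\delta(W)$ is the maximum of the projective dimensions of the $M_r$, and $\delta(W)\le d$. It does not depend on $H$, because $D(H)$ is coinduced from $D(H')$ for open $H'\subset H$.
\end{para}

\begin{proposition}\label{key}
Let $W$ be admissible, $M=W^\vee$, and let $P_\bullet\to M_r$ be a resolution by finitely generated projective $D_r$-modules. For Smith $D_r$-modules $A$ there are natural isomorphisms
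\[R\uHom_H(A,W)\xleftarrow{\ \sim\ }R\uHom_H(A,M_r^\vee)\cong\uHom_{D_r}(P_\bullet,A^\vee)\,.\]
\end{proposition}

\begin{proof}
The second isomorphism follows from \eqref{swap} and \ref{Tres}. For $s\ge r$ let $P'_\bullet\to M_s$ be a resolution by finitely generated projective $D_s$-modules. Then $T_r(M_s)=D_r\otimes_{D_s}T_s(M_s)$ is homotopy equivalent to $D_r\otimes_{D_s}P'_\bullet$, which resolves $M_r$ by flatness. So $T_r(M_s)\to T_r(M_r)$ is a quasi-isomorphism, and $R\uHom_H(A,M_r^\vee)\to R\uHom_H(A,M_s^\vee)$ is an isomorphism by \ref{T}. Now pass to the colimit over $s$, using Lemma \ref{Q}.
\end{proof}

\subsection{Products of uniform groups}

\begin{para}\label{small}
Let $r$ be small and $H=\exp(\Lambda)$ be $F$-uniform. Then $D_r(H)$ is the completion of $U(\frg)$ for the norm $\|\sum c_\alpha X^\alpha\|=\max|c_\alpha|r^{\kappa|\alpha|}$, where $X_1,\dots,X_d$ is an $\cO_F$-basis of $\Lambda$. For $F=\Qp$ this holds because $\log(1+b_i)-b_i$ has norm less than $r^\kappa$. The general case follows by passing to the quotient, cf.\ \cite[\S5]{Sch}. Since $[\Lambda,\Lambda]\subset p^\kappa\Lambda$ and $r>1/p$, the graded ring of $D_r(H)$ is the symmetric algebra over $\operatorname{gr}E$ on $\overline\Lambda=\Lambda\otimes_{\cO_F}k_F$, where $k_F$ is the residue field.
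\end{para}

\begin{lemma}\label{koszul}
Let $r$ be small. Let $H_1,H_2$ be $F$-uniform open subgroups of an $F$-uniform group $H_3$ with $H_1H_2=H_3$, and put $H_0=H_1\cap H_2$. Then multiplication induces an isomorphism
\[D_r(H_1)\Lot_{D(H_0)}D_r(H_2)\xrightarrow{\ \sim\ }D_r(H_3)\,.\]
\end{lemma}

\begin{proof}
Write $H_i=\exp(\Lambda_i)$. The lattice $\Lambda_0=\Lambda_1\cap\Lambda_2$ is powerful, so $H_0$ is $F$-uniform. The logarithm preserves Haar measures, whence
\[[\Lambda_3:\Lambda_2]=[H_3:H_2]=[H_1:H_0]=[\Lambda_1:\Lambda_0]\,.\]
Thus $0\to\Lambda_0\to\Lambda_1\oplus\Lambda_2\to\Lambda_3\to0$ is exact, and it stays exact after $\otimes_{\cO_F}k_F$. Consider the augmented Chevalley-Eilenberg complexes
\[D_r(H_0)\otimes\textstyle\bigwedge^\bullet\frg\to E\,,\qquad D_r(H_1)\otimes\bigwedge^\bullet\frg\otimes D_r(H_2)\to D_r(H_3)\,.\]
Give $\bigwedge^j\frg$ the norm of the lattice $\bigwedge^j\Lambda_0$, multiplied by $r^{\kappa j}$. The terms of the differentials which involve a Lie bracket strictly decrease norms. Hence the graded complexes are the Koszul complexes of the subspace $\overline\Lambda_0$ of $\overline\Lambda_0$ and of $\overline\Lambda_1\oplus\overline\Lambda_2$, respectively. These are exact, and by completeness so are the two complexes.

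We have $E\Lot_{D(H_0)}D_r(H_0)=E$ by \ref{Tres}. So the exactness of the first complex shows that $E\Lot_{D(H_0)}X$ is the Lie algebra homology complex of $X$, for every $D_r(H_0)$-module $X$. Take $X=D_r(H_1)\otimes D_r(H_2)$ with $h(x\otimes y)=xh^{-1}\otimes hy$. Then $E\Lot_{D(H_0)}X$ is the derived tensor product in the statement, and we conclude by the exactness of the second complex.
\end{proof}

\section{Ext groups}

\subsection{Compact groups}

\begin{proposition}\label{compactvan}
Let $K$ be compact, $V$ a locally analytic representation of compact type, and $W$ an admissible one. Then $\uExt^n_K(V,W)=0$ for $n>\delta(W)$.
\end{proposition}

\begin{proof}
By \ref{modules} we may assume that $K=H$ is $F$-uniform. Put $\delta=\delta(W)$ and $M=W^\vee$, and write $V=\varinjlim V_m$ with $V_m=N_m^\vee$ as in Lemma \ref{exhaust}. There are exact sequences
\[0\to R^1\varprojlim_m\uExt^{n-1}_H(V_m,W)\to\uExt^n_H(V,W)\to\varprojlim_m\uExt^n_H(V_m,W)\to0\,.\]
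Apply Proposition \ref{key} to a resolution of $M_{r_m}$ of length $\delta$. It shows that $\uExt^n_H(V_m,W)=0$ for $n>\delta$, and that
\[\uExt^\delta_H(V_m,W)=X_m\otimes_{D_{r_m}}N_m\,,\qquad X_m=\Ext^\delta_{D_{r_m}}(M_{r_m},D_{r_m})\,.\]
Here $X_m$ is a finitely generated right $D_{r_m}$-module, hence a Banach space. A resolution of $M_{r_{m+1}}$ base changes to one of $M_{r_m}$. It follows that $X_m=X_{m+1}\otimes_{D_{r_{m+1}}}D_{r_m}$, and that the transition maps on $\uExt^\delta$ are induced by $X_{m+1}\to X_m$ and $N_{m+1}\to N_m$. Both of these maps have dense image.

So the tower $(\uExt^\delta_H(V_m,W))_m$ is a quotient of the tower of Banach spaces $(X_m\otimes N_m)_m$, whose $R^1\varprojlim$ vanishes by \ref{solid}. Products of solid spaces are exact, so $R^1\varprojlim$ is right exact on towers. Therefore $R^1\varprojlim\uExt^\delta_H(V_m,W)=0$.
\end{proof}

\subsection{Reductive groups}

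\begin{para}\label{ext-building}
Let $\BT$ be the semisimple building and $\mathcal X=\BT\times\mathbb R^s$ the extended building, which is contractible of dimension $\rk$. The group $G$ acts on $\mathbb R^s$ through a lattice of translations; let $G^1$ be the kernel of this action. A basis of the lattice divides $\mathbb R^s$ into cubes, and we give $\mathcal X$ the product cell structure. There are finitely many orbits of cells, and the stabilizer $K_c$ of a cell $c$ is compact and open. Let $\chi_c$ be its orientation character. Tensoring the cellular chain complex with $V$ gives a resolution
\begin{equation}\label{cell}
C_\bullet\to V\,,\qquad C_q=\bigoplus_{c\in\cR_q}\cind_{K_c}^G(\chi_c\otimes V)\,,\qquad 0\le q\le\rk\,.
\end{equation}
For each $c$ let $V=\varinjlim_mV_{c,m}$ be an exhaustion by Smith $K_c$-modules as in Lemma \ref{exhaust}.
\end{para}

\begin{theorem}\label{thmA}
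Let $V$ be a locally analytic representation of $G$ of compact type.
\begin{enumerate}
\item For every $G$-module $W$, the groups $\uExt^n_G(V,W)$ are computed by a complex with the terms $\cE^n(V,W)$ of the introduction. They vanish for $n>d+\rk+1$.
\item If $W$ is admissible, they vanish for $n>\delta(W)+\rk$.
\item One has $\uExt^{d+\rk}_G(E,\St)\neq0$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The two-term complex $\bigoplus_mV_{c,m}\to\bigoplus_mV_{c,m}$, with differential the identity minus the shift, resolves $V$. Tensor it with $\chi_c$ and with the first resolution of Lemma \ref{Q}, and induce to $G$. By \ref{hopf} we get a projective resolution of $\cind_{K_c}^G(\chi_c\otimes V)$, whose term in degree $n$ is
\[\bigoplus_{\substack{j+i=n\\ i\in\{0,1\}}}\ \bigoplus_mD(G)\otimes L_j\otimes V_{c,m}\,.\]
Applying \ref{wall} to \eqref{cell} gives a resolution of $V$ by direct sums of modules $D(G)\otimes A$ with $A$ Smith. The functor $\uHom_G(D(G)\otimes A,-)=\uHom_E(A,-)$ is exact. So we may compute $R\uHom_G(V,W)$ with this resolution, and we obtain $\cE^\bullet(V,W)$. Using $Q_\bullet$ instead gives a resolution of length $d+\rk+1$.

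(2) By Frobenius reciprocity, \eqref{cell} yields a spectral sequence
\[E_1^{q,j}=\bigoplus_{c\in\cR_q}\uExt^j_{K_c}(\chi_c\otimes V,W)\Longrightarrow\uExt^{q+j}_G(V,W)\,.\]
Its terms vanish for $q>\rk$, and for $j>\delta(W)$ by Proposition \ref{compactvan}.

(3) By \cite[Theorem D]{RR2} we have $R\uHom_G(E,\St)=R\Gamma^{\rm sm}(G,R\Gamma(\frg,\St))$. Smooth cohomology is computed by the cellular cochains of $\mathcal X$, so it vanishes above degree $\rk$. The top cohomology of $R\Gamma(\frg,\St)$ is $H^d(\frg,E)\otimes\St\cong\St$, since $G$ acts trivially on $\bigwedge^d\frg$. Hence $\uExt^{d+\rk}_G(E,\St)=H^{\rk}_{\rm sm}(G,\St)$. This space is one-dimensional by \cite[Theorem 1, Corollary 2]{Or}.
\end{proof}

\section{Analytic Schneider-Stuhler complexes}

\subsection{A filtration of the building}\label{secfilt}

\begin{para}\label{SSsetup}
We fix a small radius $r$. By \cite[\S4.1]{AS} there is $e_0$ such that, for $e\ge e_0$, every $U_\sigma=U^{(e)}_\sigma$ is the image of a powerful $\cO_F$-lattice under the exponential map of $G$. These groups and their finite intersections are then $F$-uniform. In this section $e\ge e_0$.

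Write $\sigma\le\tau$ if $\sigma$ is a face of $\tau$. In that case $U_\sigma$ is a normal subgroup of $U_\tau$, and $U_\tau$ fixes the closure of $\tau$ pointwise \cite[I.2]{SS}. Let $V$ be admissible and $M=V^\vee$. Then $A_\sigma(V)=M_\sigma^\vee$, where $M_\sigma=D_r(U_\sigma)\otimes_{D(U_\sigma)}M$. The complex $\cS_\bullet(V)$ is the oriented chain complex of $\BT$ with coefficients in the subspaces $A_\sigma(V)\subset V$. Its terms are finite sums of modules $\cind_{P_\sigma}^G(\chi_\sigma\otimes A_\sigma(V))$, with $P_\sigma$ the stabilizer of $\sigma$ and $\chi_\sigma$ its orientation character.
\end{para}

\begin{para}
Fix a vertex $o$. For a facet $\sigma$ and a point $x\in\sigma$, let $\sigma^+\ge\sigma$ be the facet which contains the points of $[x,o]$ close to $x$ and different from it; we put $o^+=o$. In an apartment containing $o$ and $\sigma$, let $S(\sigma)$ be the finite set of open half-apartments which contain $\sigma$ but not $o$. The number $n(\sigma)=\#S(\sigma)$ does not depend on the apartment. Finally, put $I(\omega)=\{\sigma\mid\sigma^+=\omega\}$.
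\end{para}

\begin{lemma}\label{intervals}
\begin{enumerate}
\item If $\sigma\le\tau$, then $n(\sigma)\le n(\tau)$, with equality if and only if $\sigma^+=\tau^+$. Only $\sigma=o$ has $n(\sigma)=0$.
\item For $\omega\neq o$, the chain complex spanned by the facets in $I(\omega)$ is acyclic.
\item If $\sigma^+=\omega$, then $U_\omega=(U_o\cap U_\omega)U_\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Work in an apartment containing $o$ and $\tau$. Clearly $S(\sigma)\subset S(\tau)$. An open half-apartment not containing $o$ contains $\sigma^+$ if and only if it belongs to $S(\sigma)$. One which contains $o$ contains $\sigma^+$ if and only if its opposite does not belong to $S(\sigma)$. So $S(\sigma)$ and $\sigma^+$ determine each other, which proves (1).

(2) We may assume that $I(\omega)$ is non-empty. Then $o$ lies in the affine span of $\omega$, so $\dim\omega>0$. Write $\overline\omega$ as a product of simplices of positive dimension, and let $J$ be the set of their barycentric coordinates which are positive at $o$. A face $\sigma$ of $\omega$ lies in $I(\omega)$ if and only if all coordinates which vanish on $\sigma$ belong to $J$. The coordinates of each factor add up to $1$, so $J$ contains at least one of them. It does not contain all of them, since the corresponding component of $o$ is a vertex and cannot lie in an open simplex of positive dimension. Hence every subset of $J$ defines a face, and $I(\omega)$ is the Boolean lattice on the non-empty set $J$. Up to a shift, its chain complex is a tensor product of $\#J$ copies of $E\xrightarrow{\sim}E$.

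(3) Choose $x\in\sigma$ and $z\in\omega\cap[x,o]$. By its definition \cite[I.2]{SS}, the group $U_\omega$ is generated by a subgroup common to all facets of the apartment, together with one subgroup for each root $\alpha$ which depends monotonically on $\alpha(z)$. Since $\alpha(z)$ lies between $\alpha(o)$ and $\alpha(x)$, each of these subgroups lies in $U_o$ or in $U_\sigma$. As $U_\sigma$ is normal in $U_\omega$, the claim follows.
\end{proof}

\begin{proposition}\label{orth}
Let $V$ be admissible, $o$ a vertex, and $A$ a Smith $D_r(U_o)$-module. Then $R\uHom_{U_o}(A,\cS_\bullet(V))\to R\uHom_{U_o}(A,V)$ is an isomorphism.
\end{proposition}

\begin{proof}
{\it Step 1. Comparing two facets.} Let $\sigma^+=\omega$ and $H=U_o\cap U_\omega$. We claim that
\begin{equation}\label{twofacets}
R\uHom_H(A,A_\omega(V))\xrightarrow{\ \sim\ }R\uHom_H(A,A_\sigma(V))\,.
\end{equation}
By \ref{T} it suffices to show that $M_\sigma\to M_\omega$ becomes an isomorphism under $D_r(H)\Lot_{D(H)}-$.

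Put $\widetilde D=D_r(U_\sigma,U_\omega)$, so that $M_\sigma=\widetilde D\otimes_{D(U_\omega)}M$. Choose a resolution of $M_\sigma$ by finitely generated free $\widetilde D$-modules. Since $\widetilde D$ and $D_r(U_\omega)$ are both flat over $D(U_\omega)$, its base change to $D_r(U_\omega)$ resolves $M_\omega$. We may therefore replace $M_\sigma\to M_\omega$ by $\widetilde D\to D_r(U_\omega)$. By Lemma \ref{intervals}(3) we have $\widetilde D=D(H)\otimes_{D(H\cap U_\sigma)}D_r(U_\sigma)$ as a left $D(H)$-module. So the map to be considered is
\[D_r(H)\Lot_{D(H\cap U_\sigma)}D_r(U_\sigma)\longrightarrow D_r(H)\Lot_{D(H)}D_r(U_\omega)\,.\]
By Lemma \ref{koszul}, multiplication identifies both sides with $D_r(U_\omega)$. This proves \eqref{twofacets}.

\vskip8pt

{\it Step 2. The filtration.} By Lemma \ref{intervals}(1), the facets with $n(\sigma)\le n$ define a $U_o$-stable subcomplex $F_n\subset\cS_\bullet(V)$, and $F_0=A_o(V)$. For $n\ge1$ the quotient $F_n/F_{n-1}$ is a direct sum of complexes $\cS_\omega=\bigoplus_{\sigma\in I(\omega)}A_\sigma(V)$ with $\omega\neq o$, which are permuted by $U_o$.

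By \eqref{twofacets}, the complex $\cS_\omega$ has the same $R\uHom_H(A,-)$ as its subcomplex with constant coefficients $A_\omega(V)$. That subcomplex is acyclic by Lemma \ref{intervals}(2), so $R\uHom_H(A,\cS_\omega)=0$. The same then holds for the stabilizer of $\omega$ in $U_o$, by \ref{modules}. Shapiro's lemma and Lemma \ref{Q} now give $R\uHom_{U_o}(A,F_n/F_{n-1})=0$, and hence
\[R\uHom_{U_o}(A,\cS_\bullet(V))=R\uHom_{U_o}(A,A_o(V))\,.\]
We conclude by Proposition \ref{key}.
\end{proof}

\subsection{The criterion}

\begin{para}\label{Ce}
Let $\cC_e$ be the smallest full subcategory of the derived category of $G$-modules which is closed under shifts, cones and retracts, and which contains $\cind_{U_o}^GA$ for all vertices $o$ and all Smith $D_r(U_o^{(e)})$-modules $A$. Its objects are compact by Lemma \ref{Q}. By \ref{modules} we have $\cC_e\subset\cC_{e+1}$.

Let $K\subset G$ be open and compact modulo the center, and let $A$ be a Smith $K$-module. Then $K^1=K\cap G^1$ is compact and $K/K^1$ is free abelian of finite rank. The Koszul complex of $K/K^1$ gives a finite resolution of $\cind_K^GA$ by finite sums of copies of $\cind_{K^1}^GA$. So $\cind_K^GA$ is compact. Now take $K=P_\sigma$ and $A=\chi_\sigma\otimes A_\sigma(V)$, with $V$ admissible. For a vertex $o\le\sigma$, the module $\cind_{K^1}^GA$ is a summand of $\cind_{U_o}^GA$. Therefore $\cS^{(e)}_\bullet(V)\in\cC_e$.
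\end{para}

\begin{theorem}\label{thmB}
Let $V$ be admissible.
\begin{enumerate}
\item For $e\ge e_0$, the complex $\cS^{(e)}_\bullet(V)$ is a resolution of $V$ if and only if $V\in\cC_e$. In that case it is a resolution at every larger level too.
\item Such a level exists if and only if $V$ is compact in the derived category of $G$-modules.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) If the complex is a resolution, then $V\in\cC_e$ by \ref{Ce}. Conversely, let $Z$ be the cone of $\cS^{(e)}_\bullet(V)\to V$. By Proposition \ref{orth} and Frobenius reciprocity, $R\uHom_G(X,Z)=0$ for all $X\in\cC_e$. If $V\in\cC_e$, then $Z\in\cC_e$. Taking $X=Z$ gives $Z=0$. The last assertion follows from $\cC_e\subset\cC_{e+1}$.

(2) Objects of $\cC_e$ are compact. For the converse, fix an $F$-uniform open subgroup $H$ and a radius $s$. For a given facet $\sigma$ and large $e$, we have $U_\sigma^{(e)}\subset H$, and the Lie lattice of $U^{(e)}_\sigma$ has norm at most $r^\kappa$ in $D_s(H)$. By \ref{small} we get a homomorphism $D_r(U^{(e)}_\sigma)\to D_s(H)$. It follows from \ref{Dr} that $V$ is the union over $e$ of the spaces $A_\sigma(V)$. Hence $\varinjlim_e\cS^{(e)}_\bullet(V)$ is the chain complex of $\BT$ with coefficients in $V$, which resolves $V$. If $V$ is compact, its identity factors through some $\cS^{(e)}_\bullet(V)$, and so $V\in\cC_e$.
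\end{proof}

\begin{corollary}\label{examples}
Suppose that the admissible representation $V$ has a finite resolution by finite sums of modules $\cind_K^GA$, with $K$ open and compact modulo the center and $A$ Smith. Then $\cS^{(e)}_\bullet(V)\to V$ is a resolution for all large $e$. For $F=\Qp$ this applies to the locally analytic principal series of split groups. It also applies to the top compactly supported cohomology of a $\mathrm{PGL}_n(\Qp)$-equivariant vector bundle on Drinfeld space, whenever that is admissible.
\end{corollary}

\begin{proof}
Such a $V$ is compact by \ref{Ce}. For principal series the required resolutions come from \cite{KS,StW}, see \cite[Example 4.3]{LSW}. For Drinfeld spaces they are constructed in \cite[\S\S1, 4]{LSW}.
\end{proof}

\section{Counterexamples from the Drinfeld tower}

In this section $p$ is odd, $F=\Qp$ and $G=\GL_2(\Qp)$. We fix $e\ge1$ and put $k=e+1$. All the groups $U_\sigma$ are then uniform, and $U_o=1+p^kM_2(\Zp)$ for the standard vertex $o$.

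\subsection{Splitting the coverings over discs}

\begin{para}
Let $\sB$ be the quaternion division algebra over $\Qp$. Let $\varphi\in\sB$ be a uniformizer with $\varphi^2=p$, and normalize the valuation by $v_\sB(\varphi)=1$. Let $\Omega$ be the $p$-adic upper half plane, and let $\Omega_x$ be the affinoid above a vertex $x$. Thus $\Omega_o$ consists of the $z$ with $|z|\le1$ and $\bar z\notin\mathbb F_p$. We write $\cM_k$ for the Drinfeld space of level $1+p^k\cO_\sB$ over $\Cp$, which is a disjoint union of finite \'etale coverings of $\Omega$. It is the quotient of the infinite level space $\cM_\infty$ by $1+p^k\cO_\sB$.
\end{para}

\begin{para}\label{tower}{\it The tower at infinite level.} We recall the description of $\cM_\infty$ from \cite[Theorems 6.5.4, 7.2.3]{SW}, in the coordinates of \cite[\S2]{BW}. Let $C\supset\Cp$ be complete and algebraically closed, with $v(p)=1$. On its tilt $C^\flat$ put $v(x)=v(x^\sharp)$. Let $\cH$ be the formal group with logarithm $\sum_{i\ge0}p^{-i}T^{p^{2i}}$. Its universal cover $\widetilde\cH$ is a perfectoid open disc, and $\widetilde\cH(C)$ is the maximal ideal of $\cO_{C^\flat}$, with the addition law of $\cH$ modulo $p$. This is a $\sB$-vector space. The ring $\cO_\sB$ acts by endomorphisms of the reduction of $\cH$, and $\varphi(x)=x^p$. The map
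\[\lambda:\widetilde\cH(C)\to C\,,\qquad\lambda(x)=\sum_{i\in\mathbb Z}p^{-i}(x^{p^{2i}})^\sharp\,,\]
is $\Qp$-linear, and $(\lambda(x),\lambda(\varphi x))$ is the quasi-logarithm of $x$. For $s=(s_1,s_2)\in\widetilde\cH(C)^2$ and $z\in C$ put $\lambda_z(s)=\lambda(s_2)-z\lambda(s_1)$.

Then $\cM_\infty$ is a subspace of $\widetilde\cH^2$. Its fibre over $z\in\Omega(C)$ consists of the non-zero elements of
\[\{s\mid\lambda_z(s)=\lambda_z(\varphi s)=0\}\,,\]
which is a one-dimensional $\sB$-vector space. The groups $\sB^\times$ and $G$ act through their linear actions on $\widetilde\cH^2$. Other conventions differ by inverses, transposes or the determinant, which makes no difference for the action of $U_o$ on $\cM_k$ studied below.
\end{para}

\begin{para}
Put $w(s)=\min(v(s_1),v(s_2))$. Then $w(s+s')\ge\min(w(s),w(s'))$, and $w(bs)=p^{v_\sB(b)}w(s)$ for $b\in\sB^\times$. Let $a_0=1/(p^2-1)$. For $a_0\le a\le p^2a_0$ one has $p^{2i}a-i\ge a$ for all $i\in\mathbb Z$. The inequality is strict if $i\neq0$ and $a$ is not an endpoint. So for $v(x)\ge a$ we get
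\begin{equation}\label{lambda}
v(\lambda(x))\ge a\,,\qquad\text{and}\qquad v(\lambda(x)-x^\sharp)>a\quad\text{if }a_0<a<p^2a_0\,.
\end{equation}
\end{para}

\begin{lemma}\label{leading}
Let $z\in\Omega_o(C)$ and $t\in\widetilde\cH(C)^2$ with $a_0<w(t)<pa_0$. Then $v(\lambda_z(t))=w(t)$ or $v(\lambda_z(\varphi t))=pw(t)$.
\end{lemma}

\begin{proof}
In $C^\flat$ write $t_i=xu_i$ with $v(x)=w(t)$, so that $(\bar u_1,\bar u_2)\neq0$ in the residue field. Suppose that both equalities fail. Applying \eqref{lambda} with $a=w(t)$ and $a=pw(t)$, we find $\bar u_2=\bar z\bar u_1$ and $\bar u_2^p=\bar z\bar u_1^p$. Then $\bar u_1\neq0$ and $\bar z^p=\bar z$, contrary to $z\in\Omega_o$.
\end{proof}

\begin{proposition}\label{split}
Let $0<\vep<\frac1{p+1}$ be rational, and let $y\in\cM_k(\Cp)$ lie over $z\in\Omega_o$. Let $\mathbb D\subset\Omega_o$ be the disc $v(z'-z)\ge k-\vep$. Then there is an analytic section $\eta:\mathbb D\to\cM_k$ such that $\eta(gz)=gy$ for all $g\in U_o$.
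\end{proposition}

\begin{proof}
Lift $y$ to $s\in\cM_\infty(\Cp)$. Lemma \ref{leading}, applied to the elements $\varphi^ns$, shows that $w(s)\in p^{\mathbb Z}a_0$. The element $\varphi$ acts on $\cM_k$ over $\Omega$ and commutes with $G$, so we may assume that $w(s)=a_0$. For $s'\in\cM_\infty(C)$ above a point $z'\in\mathbb D(C)$, put
\[t=t(s')=\varphi^{1-2k}(s'-s)\,.\]
We claim that
\begin{equation}\label{gap}
w(t)>a_0\quad\Longrightarrow\quad w(t)\ge pa_0-\vep\,.
\end{equation}
We may assume that $a_0<w(t)<pa_0$. Then $w(s'-s)>a_0$, so $w(s')=a_0$. The equations satisfied by $s$ and $s'$ give
\[\lambda_z(t)=p^{-k}(z'-z)\lambda(\varphi s_1')\,,\qquad\lambda_z(\varphi t)=p^{1-k}(z'-z)\lambda(s_1')\,.\]
By \eqref{lambda} these have valuation at least $pa_0-\vep$ and $1+a_0-\vep=p^2a_0-\vep$, respectively. Lemma \ref{leading} gives $w(t)\ge pa_0-\vep$ or $pw(t)\ge p^2a_0-\vep$. In both cases \eqref{gap} follows.

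Since $\vep<\frac1{p+1}=(p-1)a_0$, we have $pa_0-\vep>a_0$. The function $s'\mapsto w(t(s'))$ is continuous on the Berkovich space of $\cM_\infty\times_\Omega\mathbb D$. So \eqref{gap} shows that the locus $S$ where $w(t)>a_0$ is open and closed.

If $s'\in S$, and $g$ lies in $1+p^k\cO_\sB$ or in $U_o$, then $w(gs'-s')\ge p^{2k}a_0$. Hence $S$ is stable under both groups, and it is the preimage of an open and closed subspace $S_k$ of $\cM_k\times_\Omega\mathbb D$. The points of $\cM_\infty$ above $z$ are the $bs$ with $b\in\sB^\times$, and $bs\in S$ if and only if $v_\sB(b-1)\ge2k$. So $y$ is the only point of $S_k$ above $z$. As $\mathbb D$ is connected, $S_k\to\mathbb D$ is finite \'etale of degree one. Let $\eta$ be its inverse. For $g\in U_o$ we have $gy\in S_k$, and therefore $\eta(gz)=gy$.
\end{proof}

\subsection{Generation by analytic vectors}

\begin{para}
Let $\Sigma_k$ be the model over $\Qp$ of $p^{\mathbb Z}\backslash\cM_k$ used in \cite{DLB}. It is finite \'etale over $\Omega$, so every differential form on it is $f\,dz$ for a function $f$. Let $Y_x\subset\Sigma_k$ be the preimage of $\Omega_x$, and put $\|f\,dz\|_x=\sup_{Y_x}|f|$.

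{\it The seminorms $\|\cdot\|_x$ define the Fr\'echet topology of $\Omega^1(\Sigma_k)$.} Indeed, $\Omega$ is exhausted by the affinoids above the balls of radius $n$ about $o$ in the tree. The Shilov boundary of such an affinoid consists of the Gauss points of the vertices at distance $n$ from $o$. The Shilov boundary of a finite \'etale covering is the preimage of that of the base.

From now on we assume that
\[p^{-\frac1{p-1}-\frac1{p+1}}<r<p^{-\frac1{p-1}}\,.\]
\end{para}

\begin{lemma}\label{estimate}
For every vertex $x$ there is a constant $c$ such that $\|\mu\theta\|_x\le c\|\mu\|_r\|\theta\|_x$ for all $\mu\in D(U_x)$ and $\theta\in\Omega^1(\Sigma_k)\otimes_\Qp E$.
\end{lemma}

\begin{proof}
As $G$ is transitive on vertices, we may take $x=o$. Choose a rational $0<\vep<\frac1{p+1}$ with $r>p^{-\frac1{p-1}-\vep}$. Let $\theta=f\,dz$ and $h=\exp(X)$ with $X\in p^kM_2(\Zp)$, and let $y\in Y_o(\Cp)$ lie over $z$.

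For $v(u)\ge-\vep$, the matrix $h^{-u}=\exp(-uX)$ is analytic in $u$ and congruent to $1$ modulo $p^{k-\vep}$. So it moves $z$ within $\mathbb D$, and the derivative $j(u)$ of this homography at $z$ has absolute value $1$. By Proposition \ref{split}, for $u\in\Zp$ the value of $(h^u\theta)/dz$ at $y$ is
\[\phi(u)=f(\eta(h^{-u}z))\,j(u)\,.\]
The right side is analytic on the disc $v(u)\ge-\vep$, and bounded there by $\|\theta\|_o$. Thus $\phi(u)=\sum c_nu^n$ with $|c_n|\le p^{-n\vep}\|\theta\|_o$.

The value of $((h-1)^m\theta)/dz$ at $y$ is the $m$-th finite difference of $\phi$ at $0$. The $m$-th difference of $u^n$ at $0$ vanishes for $n<m$, and is always an integer multiple of $m!$. Hence
\[\|(h-1)^m\theta\|_o\le|m!|\,p^{-m\vep}\|\theta\|_o\le c_1r^m\|\theta\|_o\,,\]
where $c_1$ is independent of $m$ because $|m!|^{1/m}\to p^{-1/(p-1)}$. For an ordered basis $h_1,\dots,h_4$ of $U_o$ we obtain $\|b^\alpha\theta\|_o\le c_1^4r^{|\alpha|}\|\theta\|_o$. The lemma follows by expanding $\mu$ in the monomials $b^\alpha$.
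\end{proof}

\begin{para}\label{reps}{\it The representations.} The image of $1+\varphi^{2k-1}\cO_\sB$ in the finite group $\sB^\times/\Qp^\times(1+p^k\cO_\sB)$ is non-trivial. Choose an absolutely irreducible representation $\rho$ of this finite group which is non-trivial on that image. The subgroups $1+\varphi^{2k-1}\cO_\sB$ and $1+p^k\cO_\sB$ have the same reduced norms, so $\dim\rho>1$. Therefore $\rho$ corresponds under Jacquet-Langlands to a supercuspidal representation $\pi$ of $G$ with trivial central character. As $\rho$ has level $2k-1$, the normalized level of $\pi$ is $k-\frac12$ \cite[\S56]{BH}. A non-zero vector fixed by $1+p^kM_2(\Zp)$ would force the level to be at most $k-1$. Hence $\pi^{U_o}=0$.

Take $E$ large enough for $\pi$ and $\rho$ to be defined over it. By \cite[\S1.1, Th\'eor\`emes 1.2 and 1.4]{DLB} there is an admissible unitary Banach representation $\Pi$ with smooth vectors $\pi$ and with the following properties. Put $V=\Pi^{\rm an}$ and $V'=V/\pi$. Then $V^\vee$ is $G$-isomorphic to a closed subspace of $\operatorname{Hom}_{\sB^\times}(\rho,\Omega^1(\Sigma_k)\otimes E)$, and $V'$ is dual to $\operatorname{Hom}_{\sB^\times}(\rho,\cO(\Sigma_k)\otimes E)$. Evaluating at a non-zero vector of $\rho$, we regard $V^\vee$ as a closed $G$-stable subspace of $\Omega^1(\Sigma_k)\otimes E$. The representations $V$ and $V'$ are admissible \cite[Theorem 7.1]{ST03}, and $V'$ is topologically irreducible \cite{Co}.
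\end{para}

\begin{theorem}\label{thmC}
With $e$, $r$, $\pi$, $V$ and $V'$ as above:
\begin{enumerate}
\item $\cS_0(V)\to V$ is an epimorphism, and $A_\sigma(\pi)=0$ for all facets $\sigma$;
\item $\cS_0(V')\to V'$ is an epimorphism, and $h_0(\cS_\bullet(V'))\to V'$ is not injective.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $B_x$ be the completion of $V^\vee$ for $\|\cdot\|_x$. By Lemma \ref{estimate} it is a Banach $D_r(U_x)$-module, so $B_x^\vee\subset A_x(V)$. Write $V=\varinjlim N_m^\vee$ as in Lemma \ref{exhaust}, and fix $m$. The seminorms $\|\cdot\|_x$ define the topology of $V^\vee$. So there is a finite set $\Xi$ of vertices such that $V^\vee\to N_m$ factors through the closure $B$ of the image of $V^\vee$ in $\bigoplus_{x\in\Xi}B_x$. As $B$ has a closed complement, $\bigoplus_{x\in\Xi}B_x^\vee\to B^\vee$ is a split epimorphism. Hence the image of $\cS_0(V)$ contains $N_m^\vee$ for every $m$, and is all of $V$.

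The Lie algebra annihilates $\pi$, and $U(\frg)$ is dense in $D_r(U_\sigma)$ by \ref{small}. So $A_\sigma(\pi)\subset\pi^{U_\sigma}$. This space is zero, because $U_\sigma$ contains a conjugate of $U_o$.

(2) The functors $A_\sigma$ are exact on admissible representations. By (1), the map $\cS_\bullet(V)\to\cS_\bullet(V')$ is therefore an isomorphism. The augmentation of $\cS_\bullet(V')$ thus factors as
\[h_0(\cS_\bullet(V'))=h_0(\cS_\bullet(V))\longrightarrow V\longrightarrow V'\,.\]
Both arrows are epimorphisms, and the second has kernel $\pi\neq0$.
\end{proof}

\begin{remark}
The question on subrepresentations is posed in \cite{AS} for the analytic vectors of the affinoid group $\mathbb U_o$ attached to $U_o$. The same example answers it in that form. Since $r$ is small, the exponential series converges in $D_r(U_o)$ on all of $\mathbb U_o$, so $A_o(V)\subset V^{\mathbb U_o\text{-an}}$. Hence $V$ is generated by $V^{\mathbb U_o\text{-an}}$, while $\pi^{\mathbb U_o\text{-an}}=\pi^{U_o}=0$.
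\end{remark}

\begin{remark}
By Serre duality, $V'$ is the compactly supported $H^1$ of an equivariant vector bundle on $\Omega$. By Corollary \ref{examples}, it is therefore resolved by $\cS^{(e')}_\bullet(V')$ for all large $e'$. This agrees with the expectation in \cite[\S4.2]{AS} that such representations are resolved for a suitable radius. Theorem \ref{thmC} shows that the level at which they are generated can be too small.
\end{remark}

\end{document}
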